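\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Lengths, twists, and extension of planar bi-Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

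\subjclass[2020]{Primary 26B35; Secondary 30C62, 30F45, 05C10}
\keywords{Bi-Lipschitz extension, internal distance, twisting number, Douady--Earle extension}

\begin{document}

\begin{abstract}
We determine, up to a universal factor, the best upper and lower Lipschitz constants of a homeomorphism of the plane with prescribed values on an arbitrary closed set and prescribed homotopy class. They are governed by the lengths of crosscuts and by the twisting about short geodesics. For continua and uniformly perfect sets the lengths alone suffice. In particular, the bi-Lipschitz Schoenflies theorem holds with linear bounds for every pair of Jordan domains with their internal metrics. The proof combines the Douady--Earle extension with orthogonal drawings of planar graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\C$ be a closed set with at least two points, and let $0<\ell\le L$. A map $f\colon E\to\C$ is \emph{$(L,\ell)$-bi-Lipschitz} if
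\[
\ell\abs{a-b}\le\abs{f(a)-f(b)}\le L\abs{a-b},\quad a,b\in E.
\]
The extension problem asks whether $f$ is the restriction of a bi-Lipschitz homeomorphism of $\C$, and how good the constants of that homeomorphism can be.

Tukia~\cite{Tu,Tu2} proved that an extension exists when $E$ is a circle or a line. Daneri and Pratelli~\cite{DP} found polynomial bounds and asked for linear ones. Kovalev obtained linear bounds for the line~\cite{Ko12}, for centrally symmetric maps of the circle~\cite{Ko18}, and for the extension from the circle to the disk~\cite{Ko19}. The last paper also shows that they fail outside of the disk, because a short crosscut may be forced to have a long preimage. Extension theorems with nonlinear or unspecified bounds are known for subsets of a line~\cite{Mac}, John disks~\cite{Br}, separated nets~\cite{DK}, and certain trees~\cite{IV}; see also~\cite{Lat,Va}. For a general closed set, Tukia and V\"ais\"al\"a~\cite{TV} reduced the existence of a bi-Lipschitz extension to that of a quasiconformal one. Internal distances are known to govern Sobolev extension from the circle~\cite{KLZZ,KOX}.

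We identify all obstructions to linear bounds, for every closed set. Since an extension has to be a homeomorphism, we start with a homeomorphism $h\colon\C\to\C$ that extends $f$ and look for the best map in its homotopy class. We may assume that $h$ is sense-preserving.

Let $X$ be a component of $\C\setminus E$ and let $Y=h(X)$. Both domains are covered by the unit disk $\DD$, and a lift of $h$ induces a homeomorphism $\psi$ of the unit circle $\T$ (Lemma~\ref{psi}). We call a homeomorphism $F$ of $\C$ \emph{homotopic} to $h$ if $F=h$ on $E$ and, for every $X$, we have $F(X)=Y$ and a lift of $F$ induces the same $\psi$. This holds when $F$ and $h$ are isotopic relative to $E$.

A \emph{crosscut} is a path in $X$, not necessarily simple, whose two ends converge to points of $\partial X$. Two crosscuts are homotopic if they have lifts with the same endpoints on $\T$. For a crosscut or a closed curve $\gamma$, let $\len\gamma$ be its Euclidean length and let $\abs{\gamma}$ be the infimum of lengths in its homotopy class. Geometric intersection numbers are denoted $i(\cdot,\cdot)$.

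Fix a small number $\epsilon_0>0$. A simple closed geodesic $A$ in the hyperbolic metric of $X$ is \emph{short} if its hyperbolic length is less than $\epsilon_0$. Let $r_A$ be the diameter of the part of $\C\setminus X$ inside of $A$, and let $R_A$ be the distance from this part to the rest of $\C\setminus X$. We write $hA$ for the geodesic homotopic to $h(A)$. If it is also short, both geodesics are called \emph{shared}.

The \emph{twisting number} $n_A$ counts how many times $h$ winds a perpendicular to $A$ around $hA$. To define it, lift $A$ to a line in $\DD$. Let $\theta(z)$ be the position of the orthogonal projection of $z$ on this line, measured in units of the length of $A$. Define $\theta'$ in the same way for the corresponding lift of $hA$. The line divides $\T$ into two open arcs, and $\theta'\circ\psi-\theta$ varies by at most $1$ on each of them. Then $n_A$ is the distance between these two sets of values.

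The same terms apply in $Y$, with $h^{-1}$ in place of $h$. The following definition involves two large constants $N$ and $n_0$.

\begin{definition}\label{adm}
Let $\TT$ be the set of unshared short geodesics $A$, in $X$ or in $Y$, such that $n_A\ge n_0$. Given numbers $s_A\in[r_A,R_A]$ for $A\in\TT$, put
\[
\norm{\gamma}=\abs{\gamma}+\sum_{A\in\TT}i(\gamma,A)\,n_As_A,
\]
where only the geodesics in the domain of $\gamma$ are counted. The map $h$ is \emph{$(L,\ell)$-admissible in $X$} if the numbers $s_A$ can be chosen so that the following hold.

(i) For all polygonal crosscuts $\alpha$ of $X$ and $\beta$ of $Y$ with at most $N$ sides,
\begin{equation}\label{adm1}
\norm{h\alpha}\le L\len\alpha,\qquad \norm{h^{-1}\beta}\le\ell^{-1}\len\beta.
\end{equation}

(ii) For all $A\subset X$ and $B\subset Y$ that belong to $\TT$,
\begin{equation}\label{adm2}
n_A\norm{hA}\le Ls_A,\qquad n_B\norm{h^{-1}B}\le\ell^{-1}s_B.
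\end{equation}

(iii) For all shared pairs $A$, $B=hA$ with $n_A\ge n_0$,
\begin{equation}\label{adm3}
n_A\le\sqrt{\frac{L}{\ell}}\,\log\left(1+\frac{\min(\mu R_A,R_B)}{\max(\mu r_A,r_B)}\right),\qquad \mu=\sqrt{L\ell}.
\end{equation}
\end{definition}

The inequalities~\eqref{adm1} and~\eqref{adm2} are linear in the unknowns $s_A$, which represent the radii at which the twisting is to be performed. The definition depends only on the homotopy class of $h$.

\begin{theorem}\label{mainthm}
For every sufficiently small $\epsilon_0$ there are constants $N$, $n_0$, and $C$ such that the following holds for all $E$ and $h$.

(a) If $h$ is homotopic to an $(L,\ell)$-bi-Lipschitz homeomorphism of $\C$, then $h$ is $(CL,\ell/C)$-admissible in every component of $\C\setminus E$.

(b) If $h$ is $(L,\ell)$-bi-Lipschitz on $E$ and $(L,\ell)$-admissible in every component of $\C\setminus E$, then $h$ is homotopic to a $(CL,\ell/C)$-bi-Lipschitz homeomorphism of $\C$.
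\end{theorem}

Fixing $\epsilon_0$ makes all constants universal. We do not compute them. The criterion is simplest when there are no short geodesics. Call a bounded set $S\subsetneq E$ with at least two points an \emph{$M$-cluster} if $\dist(S,E\setminus S)>M\diam S$. Connected sets have no clusters. Uniformly perfect sets and separated nets have no $M$-clusters when $M$ is large.

\begin{corollary}\label{lengthcor}
Suppose that neither $E$ nor $h(E)$ has an $M$-cluster. If $h$ is $(L,\ell)$-bi-Lipschitz on $E$ and
\begin{equation}\label{lengths}
\ell\abs{\alpha}\le\abs{h\alpha}\le L\abs{\alpha}\quad\text{for every crosscut }\alpha,
\end{equation}
then $h$ is homotopic to a $(CL,\ell/C)$-bi-Lipschitz homeomorphism, where $C$ depends only on $M$. For connected $E$ the constant is universal.
\end{corollary}

The \emph{internal distance} between two points of a closed Jordan domain is the infimum of lengths of the paths that join them through the interior. It may be infinite.

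\begin{corollary}\label{jordancor}
Let $X$ and $Y$ be Jordan domains. Every homeomorphism $\partial X\to\partial Y$ that is $(L,\ell)$-bi-Lipschitz for the internal distances extends to a homeomorphism $\overline X\to\overline Y$ that is $(CL,\ell/C)$-bi-Lipschitz for the internal distances, with a universal constant $C$.
\end{corollary}

For closed hyperbolic surfaces, Thurston~\cite{Th} proved that the least Lipschitz constant in a homotopy class is the supremum of length ratios, and raised the corresponding question for bi-Lipschitz maps. Theorem~\ref{mainthm} may be viewed as a Euclidean, two-sided version of his result, with the loss of a constant. The use of twisting numbers is borrowed from Teichm\"uller theory~\cite{CR,Mi}.

Sections~\ref{coversec} and~\ref{tubesec} compare the Euclidean and hyperbolic geometries of a domain, and \S\ref{necsec} proves part (a). In \S\ref{drawsec} we show that a bi-Lipschitz map can be built from two Whitney-type grids that do not cross too often. The grids are put in position in \S\ref{barsec} and \S\ref{domainsec} by the Douady--Earle extension, whose use in this subject was suggested in~\cite{Ko18}. We do not estimate its derivatives. Instead we observe that its \emph{graph} has bounded geometry for every circle homeomorphism. The proofs are completed in \S\ref{concludesec}, where examples show that the twisting conditions cannot be omitted.

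Constants are chosen in the following order: a small universal $\epsilon$, then $\epsilon_0$ much smaller than $\epsilon$, then $N$, and then $n_0$. Unless stated otherwise, $C$, $c$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $\epsilon_0$.

\section{Estimates for the covering map}\label{coversec}

Let $\Pi\colon\DD\to X$ be a holomorphic covering map. We often use the same letter for an object in $X$ and for its lift. The \emph{length} of a path in $\DD$ always means the Euclidean length of its projection. \emph{Distance} in $\DD$ means the hyperbolic distance $d$, of curvature $-1$. Put $\delta(z)=\dist(\Pi(z),\partial X)$.

A point is \emph{thick} if the injectivity radius there is at least $\epsilon_0/2$. Within a bounded distance of a thick point, the density of the hyperbolic metric of $X$ is comparable to $1/\delta$, by the theorems of Schwarz and Koebe. Hence $\delta$ varies there by a bounded factor.

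\begin{lemma}\label{koebe}
Suppose that $0$ is thick, $\Pi(0)=0$, and $\delta(0)=1$. A path in $\DD$ of Euclidean diameter at least $\eta$ projects onto a set of spherical diameter at least $c(\eta)>0$.
\end{lemma}

\begin{proof}
By the Beardon--Pommerenke estimate for the hyperbolic density~\cite{BP}, $\Pi$ omits points $a,b$ with $\abs{a}=1$ and $\abs{a-b}\approx1$. Therefore its spherical derivative satisfies $(1-\abs{z}^2)\Pi^\#(z)\le C$. If a sequence of functions with this bound tends to a constant on arcs whose diameters are bounded below, then it tends to that constant locally uniformly~\cite[\S9.1]{Pom}. This is ruled out by $\abs{\Pi'(0)}\ge1$.
\end{proof}

A \emph{ray} is a half-open path in $X$ that converges to a point of $\partial X$, called its landing point. By Lemma~\ref{koebe}, a lifted ray converges to a point of $\T$, called its \emph{end}.

\begin{lemma}\label{rays}
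Suppose that $0$ is thick. For every $\xi\in\T$ and $\eta>0$ there is a lifted polygonal ray starting at $0$, with at most $C(\eta)$ sides and length at most $C(\eta)\delta(0)$, which is contained in
\[
\{z\colon d(0,z)\le C(\eta)\}\cup\{z\colon\abs{z-\xi}<\eta\}.
\]
\end{lemma}

\begin{proof}
Normalize as in Lemma~\ref{koebe} and let $\eta'$ be small. Apply that lemma to the arc $\{\abs{z}=1-\eta',\ \abs{z-\xi}<\eta/2\}$. It contains a point $z'$ with $\abs{\Pi(z')}\le M$, where $M$ depends on $\eta$ but not on $\eta'$. Join $\Pi(z')$ to a nearest point of $\partial X$ by a segment. For a suitable $c'=c'(\eta)$, the final part of length $c'$ lifts to a set of Euclidean diameter less than $\eta/4$. The remaining part has hyperbolic length at most $2\log((M+1)/c')$. So the lift that starts at $z'$ stays in $\{\abs{z-\xi}<\eta\}$ if $\eta'$ is small enough. Finally, $\delta\approx1$ on $[0,z']$ with constants depending on $\eta$, so this radius can be replaced by a polygonal path with boundedly many sides.
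\end{proof}

We recall Lindel\"of's theorem for functions that omit three values, see~\cite{LV}. If such a function has limits along two paths with the same end on $\T$, then the limits are equal, and the function tends to this limit uniformly between the paths. In particular, rays with the same end have the same landing point.

\begin{lemma}\label{psi}
For each lift of $h$ there is a unique homeomorphism $\psi$ of $\T$ that takes the end of every lifted ray to the end of its image. It conjugates the covering groups.
\end{lemma}

\begin{proof}
By Lemma~\ref{koebe} and Lindel\"of's theorem, two lifted rays have the same end exactly when their tails can be joined, arbitrarily far out, by paths with arbitrarily small projections. This property is preserved by $h$ and $h^{-1}$. So is the cyclic order of three rays with distinct ends. By Lemma~\ref{rays} the ends are dense in both circles. An order-preserving bijection between dense subsets extends to a homeomorphism. Equivariance follows from uniqueness.
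\end{proof}

\section{Tubes around short geodesics}\label{tubesec}

A lift of a simple closed geodesic is called an \emph{axis}. It comes with a generator $g$ of its stabilizer and a function $\theta$ as in the introduction, with $\theta\circ g=\theta+1$. An increment of $\theta$ by $1$ is called a \emph{period}. A cusp has a parabolic generator $g$, and we let $\theta$ be the normalized horocyclic coordinate.

By the collar lemma~\cite[\S3.8]{Hu}, a short geodesic of hyperbolic length $\lambda$ has an annular collar of width $w$, where $\sinh w\sinh(\lambda/2)=1$. These collars and the standard cusp neighborhoods are disjoint. The \emph{tube} of a short geodesic or cusp is the projection of $\{z\colon d(z,gz)\le\epsilon\}$. All points outside of the tubes are thick. The tubes lie deep inside the collars, which has two consequences.

(T1) Let $C_0$ be the universal constant of Lemma~\ref{coarse}. For small $\epsilon$, the $C_0$-neighborhoods of distinct lifted tubes are disjoint. The axis of a simple closed geodesic that is not short can enter such a neighborhood only if it crosses the axis of the tube, for otherwise it would meet its own translate. Such a geodesic has a point at distance more than $C_0$ from all tubes, since it cannot stay in one of these annuli.

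(T2) By Koebe distortion, a tube is the image of an annulus $\{r\le\abs{\zeta}\le R\}$ under a conformal map $\zeta\mapsto a+\zeta(1+u(\zeta))$ with $\abs{u}+\abs{\zeta u'}\le1/10$. In the tube, $\delta\approx\abs{\zeta}$, and $\theta$ agrees with $\pm\arg\zeta/(2\pi)$ up to a constant. The estimate of~\cite{BP} on the two boundary curves gives $r\approx r_A$ and $R\approx R_A$. For a cusp, $r=0$ or $R=\infty$.

Given a lifted tube of a short geodesic, define $s=\abs{\zeta}$ in the tube, $s=r$ on its inner side, and $s=R$ on its outer side.

\begin{lemma}\label{short}
Let $A$ be a short geodesic with a chosen axis.

(a) If $s(x),s(y)\ge t$ and $\abs{\theta(x)-\theta(y)}\ge1$, then every path from $x$ to $y$ has length $\gtrsim t$.

(b) There is a lifted polygonal crosscut from the inner side to the outer side, with boundedly many sides and length $\lesssim R_A$, on which $\theta$ varies by at most $C$. At arclength $t$ from its inner end we have $s\gtrsim t$. We call it a \emph{radial crosscut}.

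(c) On the half-plane beyond any other short axis, $\theta$ varies by at most $1$.

(d) Let $x,y\in\overline\DD$. To each short axis that separates them assign the strip in which its function $\theta$ is between $\theta(x)$ and $\theta(y)$ and differs from both by more than $1$. These strips are disjoint.
\end{lemma}

\begin{proof}
(a) If $s$ leaves $[s(x)/2,2s(x)]$ along the path, or if the path stays in the tube, the claim follows from (T2). Otherwise the path stays, up to a bounded distance, beyond one boundary line of the tube, and $\delta\approx s(x)$ on that line. Move the point of the line with $\theta=\theta(x)$ to $0$. The path joins two perpendiculars that are one period apart, so its Euclidean diameter is at least $c$. Lemma~\ref{koebe} applies.

(b) Cross the tube along a straight line through the point $a$ of (T2). At both boundary lines attach a ray from Lemma~\ref{rays}, aimed at the end of the perpendicular that leads away from the tube.

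(c) Draw the common perpendicular of the two axes. Let $P$ be the half-plane cut off at a right angle where this perpendicular leaves the collar of $A$. Then $P$ contains the other collar and everything beyond it. The relation $\sinh w\sinh(\lambda/2)=1$ says that $P$ projects onto exactly one period.

(d) For two such axes, form the half-plane $P$ as in (c), and the half-plane $P'$ with their roles exchanged. One of them contains $x$ and the other contains $y$. Hence the first strip misses $P$ and the second misses $P'$. But $P\cup P'=\DD$, since the collars are disjoint.
\end{proof}

We take $N$ to be at least the number of sides of a radial crosscut.

\begin{lemma}\label{long}
Let $\sigma$ be a simple closed geodesic that is not short, with a chosen axis.

(a) There is a lifted polygonal crosscut $\alpha_0$ with ends on opposite sides of the axis, with boundedly many sides and length $\lesssim\abs{\sigma}$, on which $\theta$ varies by at most $C$.

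(b) On every lifted polygonal path with at most $N$ sides, $\theta$ varies by at most $C$.

(c) On every short axis that crosses the axis of $\sigma$, $\theta$ varies by at most $C$.
\end{lemma}

\begin{proof}
(a) By (T1) the axis has a thick point $z$. Take two rays from $z$ aimed perpendicularly to the axis. The bound on $\theta$ holds because a period has hyperbolic length at least $\epsilon_0$. The length of $\alpha_0$ is $\lesssim\delta(z)$, and $\delta(z)\lesssim\abs{\sigma}$ by Lemma~\ref{GH} below.

(b) If $\theta$ varies by $k$ on the path, then the path meets at least $k-C$ translates of $\alpha_0$. Two segments in the plane have connected intersection, so each pair of sides accounts for at most one translate.

(c) The collar of the short axis is disjoint from its translate by $g$. Hence the axis of $\sigma$ stays within distance $1$ of the short axis for less than a period. The projection of the short axis lies within a bounded distance of this interval.
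\end{proof}

A \emph{grid} on $X$ is a locally finite cell decomposition with vertices of degree at most $3$ and the following property. Each closed face $Q$ is $C$-bi-Lipschitz equivalent to a regular polygon with at most $C$ sides, edges corresponding to sides, and the side length $\delta(Q)$ is comparable to the values of $\delta$ on $Q$. We call $\delta(Q)$ the \emph{size} of $Q$.

We fix a grid as follows. Cut each tube into \emph{layers} $\{t\le\abs{\zeta}\le2t\}$, allowing one layer to have a ratio up to $4$. Cut each layer into three faces by radial edges, staggered like bricks. The complement of the tubes has bounded geometry. Tile it by faces of small hyperbolic diameter whose edges lift to unions of boundedly many circular arcs. These are the \emph{main} faces. A face is \emph{thick} if it contains a thick point.

The next lemma is a form of the Gehring--Hayman inequality~\cite{GH}, with the classical proof.

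\begin{lemma}\label{GH}
Let $\gamma$ be a crosscut or a closed curve, and let $\sigma$ be a lift of the geodesic in its class. Then for every fixed $D$,
\[
\sum_Q\delta(Q)+\sum_{A\text{ short}}i(\gamma,A)R_A\le C(D)\abs{\gamma}.
\]
The first sum is over the lifted thick faces within distance $D$ of $\sigma$. For a closed curve they are counted modulo its covering transformation.
\end{lemma}

\begin{proof}
Divide $\sigma$ into unit segments and erect perpendiculars at their endpoints. The lift of any curve in the class of $\gamma$ crosses each of the resulting strips. Suppose that $Q$ is within distance $D$ of a segment, and move a thick point of $Q$ to $0$. An arc that crosses the strip then has Euclidean diameter at least $c(D)$, so its length is $\gtrsim\delta(Q)$ by Lemma~\ref{koebe}. Each segment is near boundedly many thick faces. Also, the lifted tubes are disjoint, and crossing one of them takes length $\gtrsim R_A$. Summation proves the claim for crosscuts. For a closed curve, sum over $k$ periods, divide by $k$, and let $k\to\infty$.
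\end{proof}

\section{Necessity of the twisting conditions}\label{necsec}

\begin{proof}[Proof of Theorem~\ref{mainthm}(a)]
We may assume that $h$ itself is $(L,\ell)$-bi-Lipschitz. All curves below are lifted.

\textit{Choice of the radii.} Let $B\in\TT$ lie in $Y$, with generator $g$, coordinate $\theta$, and radial crosscut $\beta$. Let $\tau$ be the coordinate of the corresponding axis of $h^{-1}B$, composed with $h^{-1}$. Then $\tau\circ g=\tau+1$, and $\tau$ varies by at least $n_B-C$ on $\beta$. Let $\beta_0$ be the shortest initial arc of $\beta$ on which $\tau$ varies by $n_B/4$. Define $s_B$ as the point of $[r_B,R_B]$ nearest to $\len\beta_0$. By Lemma~\ref{short}(b),
\begin{equation}\label{beta0}
\len\beta_0\lesssim s_B,\qquad s\gtrsim s_B\ \text{ on }\beta\setminus\beta_0.
\end{equation}
The radii in $X$ are chosen symmetrically.

\textit{The cost of twisting.} Let $\gamma$ be the image under $h$ of a polygonal path with at most $N$ sides, and let $x,y\in\overline\DD$ be the endpoints of $\gamma$. We claim that
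\begin{equation}\label{cost}
\len\gamma\gtrsim\sum n_Bs_B,
\end{equation}
where the sum is over all axes of geodesics $B\in\TT$ that separate $x$ from $y$ and satisfy $\abs{\theta(x)-\theta(y)}\ge0.9\,n_B$.

Fix such an axis. Since $h^{-1}B$ is not short, Lemma~\ref{long}(b) shows that $\tau$ varies by at most $C$ on $\gamma$. So the integers $k$ for which $\gamma$ meets $g^k\beta_0$ lie in an interval of length $n_B/4+C$. If $n_0$ is large, there remain $n_B/4$ consecutive integers $k$ such that $\gamma$ misses $g^k\beta_0$ and $g^k\beta$ lies in the strip of Lemma~\ref{short}(d). Among these translates choose $\gtrsim n_B$ whose ranges of $\theta$ are at least $1$ apart. The path $\gamma$ passes from each of them to the next within the strip. By~\eqref{beta0} and Lemma~\ref{short}(a), each passage has length $\gtrsim s_B$. The strips are disjoint, so~\eqref{cost} follows. The symmetric inequality holds in $X$.

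\textit{Proof of~\eqref{adm1}.} Let $\alpha$ have at most $N$ sides, and let an axis of $B\in\TT$ separate the ends $x,y$ of $h\alpha$. Since $\abs{\tau(x)-\tau(y)}\le C$, the definition of $n_B$ gives $\abs{\theta(x)-\theta(y)}\ge n_B-C$. By~\eqref{cost},
\[
\norm{h\alpha}\lesssim\len h\alpha\le L\len\alpha.
\]
The other half of~\eqref{adm1} is symmetric.

\textit{Proof of~\eqref{adm2}.} Let $B\in\TT$ lie in $Y$ and put $\sigma=h^{-1}B$. The path $h^{-1}\beta_0$ contains a subpath $\gamma$ whose endpoints $x,y$ are $n_B/4$ periods apart along the axis of $\sigma$. Its length is $\lesssim s_B/\ell$. So it suffices to prove $\len\gamma\gtrsim n_B\norm{\sigma}$.

The path $\gamma$ meets two translates of the crosscut $\alpha_0$ of Lemma~\ref{long} that are $k\ge n_B/4-C$ periods apart. Together with a part of $\alpha_0$, it gives a closed curve that winds $k$ times around the annular cover associated with $\sigma$. Such a curve splits at its self-intersections into $k$ curves that wind once. Hence $k\abs{\sigma}\le\len\gamma+C\abs{\sigma}$, and therefore $\len\gamma\gtrsim n_B\abs{\sigma}$.

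Next, let $A\in\TT$ lie in $X$, and let $g$ now be the generator for $\sigma$. By Lemma~\ref{long}(c), at least $(n_B/4-C)\,i(\sigma,A)$ axes $\tilde A$ of $A$ cross the axis of $\sigma$ in such a way that $g^{-1}\tilde A$, $\tilde A$, and $g\tilde A$ all separate $x$ from $y$. Let $\theta$ be the coordinate of such an axis $\tilde A$. By Lemma~\ref{short}(c), the values $\theta(x)$ and $\theta(y)$ are within $1$ of the values of $\theta$ at the two ends of the axis of $\sigma$. The map $\psi$ takes these ends to the ends of an axis of $B$, where the coordinate of $hA$ differs by at most $C$, by Lemma~\ref{long}(c) in $Y$. Thus $\abs{\theta(x)-\theta(y)}\ge n_A-C$. Inequality~\eqref{cost} in $X$ gives
\[
\len\gamma\gtrsim n_B\sum_A i(\sigma,A)\,n_As_A.
\]
This proves the second half of~\eqref{adm2}. The first is symmetric.

\textit{Proof of~\eqref{adm3}.} Let $A$ and $B=hA$ be shared, with radial crosscuts $\alpha$ and $\beta$. Put
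\begin{equation}\label{t01}
K=L/\ell,\qquad t_0=\max(r_A,r_B/\mu),\qquad t_1=\min(R_A,R_B/\mu).
\end{equation}
The curve $h\alpha$ meets at least $n_A-C$ translates of $\beta$. Choose one meeting point on each. Let $t$ be its arclength parameter on $\alpha$, increased to $r_A$ if it is smaller. Let $\mu u$ be its arclength parameter on $\beta$, increased to $r_B$ if it is smaller.

The part of $h\alpha$ with $t\le T$ has length at most $LT$. By Lemma~\ref{short}(a) and (b), the number of chosen points with $t\le T$ and $u\ge U$ is
\[
\lesssim1+\frac{LT}{\mu U}=1+\sqrt K\,\frac TU.
\]
Consider the points with $t\le u$. They satisfy $t\lesssim t_1$ and $u\ge t_0$. Those with $t\le t_0$ number $\lesssim1+\sqrt K\min(1,t_1/t_0)$. Each dyadic range of $t$ between $t_0$ and $Ct_1$ contains $\lesssim\sqrt K$ further points. The points with $u\le t$ are counted in the same way by using $h^{-1}\beta$. Hence
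\[
n_A\lesssim1+\sqrt K\log(1+t_1/t_0).
\]
The term $1$ can be dropped when $n_0$ is large. Replacing $(L,\ell)$ by $(CL,\ell/C)$ preserves $\mu$ and multiplies $\sqrt K$ by $C$, which yields~\eqref{adm3}.
\end{proof}

\section{Bi-Lipschitz maps from crossing numbers}\label{drawsec}

We use the following theorem of Kovalev~\cite[Theorem 1.1]{Ko19}: an $(L,\ell)$-bi-Lipschitz embedding of $\T$ extends to a $(2\cdot10^{14}L,10^{-14}\ell)$-bi-Lipschitz embedding of $\overline\DD$. It will be applied only to polygons with boundedly many sides. The first step of the next proof is a simple orthogonal drawing, of the kind familiar in graph theory~\cite{TaTo}.

\begin{lemma}\label{drawing}
Let $\Delta$ be a closed disk made of finitely many regular polygons with unit sides, each embedded and having at most $C$ sides. Suppose that all vertices have degree at most $3$. Let the faces have positive weights $w$, comparable for faces that touch, with $\sum w\lesssim1$. Let $\phi\colon\partial\Delta\to\partial[0,1]^2$ be a homeomorphism whose speed on each edge is between $cw$ and $C$. Then $\phi$ extends to a homeomorphism $\Delta\to[0,1]^2$ that multiplies lengths in each face by a factor $\gtrsim w$ and $\lesssim1$.
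\end{lemma}

\begin{proof}
Choose a spanning tree of the $1$-skeleton that contains all boundary edges except one, $e_0$. Place the boundary path on a horizontal line. Cut every edge outside of the tree, other than $e_0$, into two halves. What is now attached to the path is a family of rooted plane trees with at most two children per vertex. Draw them side by side above the line, using horizontal and vertical segments and at most one bend per edge. Prolong the half-edges upward to a common horizontal line. By planarity, the pairs of half-edges do not interlace, so they can be rejoined by disjoint rectangular arches. Draw $e_0$ as an arch over everything. We obtain a drawing in a rectangle, with the original embedding and at most four bends per edge.

Call the vertices and bends \emph{nodes}, and give each node the weight of an adjacent face. Change the horizontal coordinate by an increasing homeomorphism so that the gap between two consecutive abscissas of nodes is the total weight of the nodes that have either abscissa. Do the same vertically. Both sides of the rectangle are now $\lesssim1$, and we rescale them to $1$.

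Corresponding coordinates of two nodes of a face of weight $w$ are either equal or differ by $\gtrsim w$. So the straight pieces of its boundary have length $\gtrsim w$, and disjoint pieces are at distance $\gtrsim w$. Parametrize each edge by spending equal time on its straight pieces. The resulting map of the boundary of each face is $(C,cw)$-bi-Lipschitz. Kovalev's theorem extends it to the face. This gives a map $\Delta\to[0,1]^2$ with the required bounds and with some boundary values $\phi_0$. After a reflection, $\phi_0$ has the same orientation as $\phi$.

To correct the boundary values, attach the collar $\partial\Delta\times[0,1]$ to $\Delta$ and a collar $(\R/\Z)\times[0,1]$ to the square. Each enlarged disk is $C$-bi-Lipschitz equivalent to the original one, by a map that takes the new boundary to the old one in the natural way and moves points across boundedly many faces. Regard $\phi_0$ and $\phi$ as increasing real functions with $\abs{\phi-\phi_0}\le2$, and map one collar onto the other by
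\[
(t,y)\mapsto\bigl((1-y)\phi_0(t)+y\phi(t),\,y\bigr).
\]
The derivative is a bounded triangular matrix with determinant $\gtrsim w$, so it satisfies the required bounds.
\end{proof}

Let $G$ and $G'$ be grids on $X$ and $Y$, and let $H\colon X\to Y$ be a homeomorphism. Suppose that the edges of $G$ and of $H^{-1}G'$ meet in a locally finite set of crossings, none of which is a vertex. The two grids then form an \emph{overlay}, whose vertices are the original vertices and the crossings. Assign to each vertex the largest size of a face of $G'$ that contains it. The \emph{load} of a subset of $X$ is the sum of these numbers over the vertices in it. The load of a subset of $Y$ is defined symmetrically, with the sizes of faces of $G$.

\begin{proposition}\label{crossing}
Suppose that every closed face $Q$ of $G$ has load $\lesssim L\delta(Q)$, and every closed face $Q'$ of $G'$ has load $\lesssim\delta(Q')/\ell$. Then there are face-preserving homeomorphisms $p$ of $X$ and $q$ of $Y$ such that $q\circ H\circ p^{-1}$ multiplies the length of every curve by a factor between $\ell/C$ and $CL$.
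\end{proposition}

\begin{proof}
A face of the overlay is a component of the intersection of two Jordan domains, hence a Jordan domain. If it has $k$ sides, cut it like a ladder by fewer than $k$ disjoint chords with new endpoints, so that all pieces have boundedly many sides. Subdivide each edge once more, and make each piece a regular polygon with unit sides. Call the resulting surface $\Sigma$. Each of its faces lies in one face of $G$ and one face of $G'$, whose sizes we denote $\delta$ and $\delta'$.

By hypothesis, the weights $w=\delta'/(L\delta)$ have bounded sum over each face $Q$ of $G$. Define $p$ on each edge of $G$ by giving the edges of $\Sigma$ in it lengths proportional to $\delta'$, with constant speed. These lengths are $\gtrsim\delta'/L$. The part of $\Sigma$ inside $Q$ has vertices of degree at most $3$. Lemma~\ref{drawing} extends $p$ to $Q$ so that $p\colon\Sigma\to X$ multiplies lengths by a factor between $c\delta'/L$ and $C\delta$.

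In the same way we obtain $q$ such that $q\circ H\colon\Sigma\to Y$ multiplies lengths by a factor between $c\ell\delta$ and $C\delta'$. The quotient of the two factors is between $\ell/C$ and $CL$.
\end{proof}

\section{The barycentric extension of a circle homeomorphism}\label{barsec}

Let $\omega_z$ be the harmonic measure on $\T$ with respect to $z$. Douady and Earle~\cite{DE} proved that the equation
\[
V(z,w):=\int_\T\frac{\psi(\xi)-w}{1-\bar w\psi(\xi)}\,d\omega_z(\xi)=0
\]
defines a diffeomorphism $w=\Psi(z)$ of $\DD$ that extends $\psi$ continuously. The construction commutes with M\"obius transformations on both sides, so $\Psi$ descends to a map $X\to Y$.

Call a pair $(z,w)$ \emph{matched} if no arc $I\subset\T$ satisfies $\omega_z(I)>2/3$ and $\omega_w(\psi I)<1/3$. Passing to complementary arcs shows that the condition is symmetric under $\psi\mapsto\psi^{-1}$. The pairs $(z,\Psi(z))$ are matched, as in~\cite[Lemma 2.2]{Ko19}. Indeed, we may take $z=w=0$. Given such an arc, we could rotate $\psi$ so that $\re\psi>1/2$ on $I$, and then $\re V(0,0)>0$.

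\begin{lemma}\label{position}
There is a homeomorphism $\Phi\colon X\to Y$ with a lift that has boundary values $\psi$ and the following properties.

(a) Every pair $(z,\Phi(z))$ is within distance $1$ of a matched pair in each coordinate.

(b) For any two lifted thick faces $Q$ and $Q'$, the curves $\Phi(\partial Q)$ and $\partial Q'$ meet in at most $C$ points, all of which are crossings away from the vertices.
\end{lemma}

\begin{proof}
Let $Z$ be the graph of $\Psi$ in $\DD\times\DD$ with the product hyperbolic metric. We first show that $Z$ has bounded geometry with universal constants. It suffices to consider the point $(0,0)\in Z$. Near it, the derivatives of $V$ of each order are bounded independently of $\psi$. By the implicit function theorem, we need only a universal lower bound for the gradient of $\re(\bar\nu V)$ at $(0,0)$, where $\abs{\nu}=1$. Rotating $\psi$, we may take $\nu=1$.

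The derivative of $\re V$ with respect to $\re w$ is $-2\int(\im\psi)^2\,d\omega_0$. Suppose that it is small. Then $\re\psi$ is close in $L^1$ to the function equal to $1$ on the arc $I=\{\re\psi>0\}$ and to $-1$ elsewhere. Since $\int\psi\,d\omega_0=0$, the arc $I$ is nearly a semicircle. The gradient of $\re V$ in $z$ is the gradient of the Poisson integral of $\re\psi$, so its norm is close to $4/\pi$. This proves the lower bound. Consequently, in a ball of fixed radius about each of its points, $Z$ is a graph over its tangent plane with bounded derivatives.

Pass to the quotient of $Z$ by the covering group. Its injectivity radius is bounded below near the parts that lie over the thick faces of $X$ or of $Y$. Let $G_0$ be the union of the boundaries of the thick faces of $X$, and take a generic $\eta$-net of the part over these faces, with a small constant $\eta$. Replace the arc over each edge of $G_0$ by a chain of geodesic segments of length at most $3\eta$ between net points, following the arc within distance $C\eta$.

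The projection to $X$ is $1$-Lipschitz. Hence the chains of different edges can meet only near a common vertex. Erase the loops of each chain, and at each vertex shorten the chains so that they form a tripod or an arc. The projection of the resulting graph is $\kappa(G_0)$, where $\kappa$ is a homeomorphism of $X$ whose lift moves points by at most $1$. Construct $\kappa'$ in $Y$ in the same way from another generic net.

Put $\Phi=(\kappa')^{-1}\circ\Psi\circ\kappa$. Then (a) holds. The points in (b) correspond to crossings of net segments in the intersection of $Z$ with a product of two balls of bounded radius. There are boundedly many such segments, and two of them cross at most once.
\end{proof}

The graph $Z$ plays a role similar to that of Guirardel's core for a pair of trees~\cite{Gu}. The next lemma locates it. It applies equally to $\Phi^{-1}$. For a generator $g$ in $X$, write $g'=\psi g\psi^{-1}$. From now on cusps are regarded as shared, since $h$ takes cusps to cusps.

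\begin{lemma}\label{coarse}
Let $w=\Phi(z)$.

(a) Suppose that a finite set $\Xi$ divides $\T$ into arcs of $\omega_z$-measure less than $1/9$. Then $w$ is within a universal distance of a geodesic joining two points of $\psi(\Xi)$.

(b) Suppose that $z$ lies in a lifted tube with generator $g$. Then either $d(w,g'w)\le C_0$, or $w$ is within distance $C_0$ of the axis of $g'$. The constant $C_0$ is universal.

(c) On each boundary line of a lifted tube, $\theta'\circ\Phi-\theta$ is within $C$ of the values of $\theta'\circ\psi-\theta$ on the adjacent arc of $\T$. If the tube is shared, the image of this line is within distance $C(\epsilon)$ of the corresponding boundary line in $Y$, where $C(\epsilon)$ does not depend on $\epsilon_0$.
\end{lemma}

\begin{proof}
Let $(z_0,w_0)$ be a matched pair as in Lemma~\ref{position}(a).

(a) By Harnack's inequality the arcs have $\omega_{z_0}$-measure less than $1/3$. Their images therefore have $\omega_{w_0}$-measure at most $2/3$. So two points of $\psi(\Xi)$ bound an arc of measure between $1/3$ and $2/3$. The geodesic joining them passes near $w_0$.

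(b) Let $J$ be the arc with $\omega_{w_0}(J)=3/4$ that is centered in the direction from $w_0$ away from the axis, or the fixed point, of $g'$. If both alternatives fail for a large $C_0$, then $J$ spans less than one period. The translates of $I=\psi^{-1}J$ under $g$ are then disjoint. But $\omega_{z_0}(I)\ge1/3$ and $d(z_0,gz_0)\le3\epsilon$. By Harnack's inequality, $\omega_{z_0}(g^kI)>1/4$ for $k=0,1,2,3$, which is impossible.

(c) The point $z_0$ is far from the axis, and $g$ moves it by about $\epsilon$. So there is an arc $I$ on its side, spanning at most $C(\epsilon)$ periods around $\theta(z)$, with $\omega_{z_0}(I)>2/3$. Then $\omega_{w_0}(\psi I)\ge1/3$, and $w$ is within a universal distance of the half-plane bounded by $\psi I$. The arc $\psi I$ also spans at most $C(\epsilon)$ periods. Near this half-plane, the hyperbolic gradient of $\theta'$ is at most $C(\epsilon)$, and $g'$ moves points by at least $c(\epsilon)$. The first claim follows.

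In the shared case, $w$ is therefore on the same side of the axis as $\psi I$, and far from the axis, provided that $\epsilon_0$ is small. By (b) we have $c(\epsilon)\le d(w,g'w)\le C_0$, which proves the second claim.
\end{proof}

Suppose that $A$ is unshared. By (b), the image of its lifted tube lies within distance $C$ of the axis of $hA$. If a point $w$ of this image lies in a lifted tube of $Y$, then $g'w$ lies in a different one, so $d(w,g'w)>C_0$. Thus (b) and (T1) give the following.

(T3) Such a point $w$ is within distance $C_0$ of the axis of $hA$, and this axis crosses the tube that contains $w$. That tube is unshared, because short geodesics of $X$ do not cross $A$.

\section{Bi-Lipschitz extension in a domain}\label{domainsec}

\begin{theorem}\label{domainthm}
If $h$ is $(L,\ell)$-admissible in $X$, then there is a homeomorphism $F\colon X\to Y$ that multiplies the length of every curve by a factor between $\ell/C$ and $CL$, and has a lift with boundary values $\psi$.
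\end{theorem}

\begin{proof}
We will \emph{redraw} the grids inside the tubes. This means moving them by homeomorphisms of the tubes that are isotopic to the identity relative to the boundary, while each face keeps its nominal size. The lifts of these homeomorphisms have identity boundary values on $\T$. So do the lifts of the face-preserving homeomorphisms in Proposition~\ref{crossing}. Hence it suffices to verify the hypothesis of that proposition for the overlay of the redrawn grids under $\Phi$. All new curves are drawn in general position.

By Lemma~\ref{coarse}(c), we can remove boundedly many layers from the ends of each shared tube of $Y$ so that the rest lies inside the image of the corresponding tube of $X$. Since $\epsilon_0$ is small, the removed faces are thick and some layers remain. From now on the removed faces count as main faces.

For an unshared short geodesic $A\notin\TT$ put $s_A=r_A$. For every unshared $A$, put $W_A=R_A+n_As_A$. Lemma~\ref{GH} gives
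\begin{equation}\label{GH2}
\sum_Q\delta(Q)+\sum_{A\text{ unshared}}i(\gamma,A)W_A\le C(D)\norm{\gamma},
\end{equation}
with the first sum as in that lemma.

\textit{Step 1. Redrawing the unshared tubes.} Let $A\subset X$ be unshared. By (T1), choose a point of the axis of $hA$ at distance more than $C_0$ from all tubes. The perpendicular at this point contains a segment that crosses the image of the lifted tube of $A$. This segment has bounded hyperbolic length, and by (T3) it meets no tube of $Y$. Call its preimage the \emph{guide}. Since $\theta'$ is constant on the segment, Lemma~\ref{coarse}(c) shows that the guide makes at most $n_A+C$ turns around the tube.

Squeeze all layers except the outermost one into a thin neighborhood of the inner boundary curve. Draw the three radial edges of the outermost layer alongside the guide, connecting them to their endpoints by at most two turns along each boundary curve. This changes the isotopy class by at most $n_A+C$ Dehn twists. Undo these twists in one of the squeezed layers, chosen to have size $\approx s_A$.

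Now every edge in the tube runs along the boundary curves and the guide boundedly many times. The only exception is in the layer of size $\approx s_A$, whose radial edges run $\lesssim n_A+1$ times along the inner boundary. We perform this construction first in $Y$ and then in $X$.

\textit{Step 2. Main faces.} Let $Q$ be a lifted main face of $X$. We claim that for every fixed $D$,
\begin{equation}\label{mainface}
\sum_{Q'}\delta(Q')+\sum_BW_B\le C(D)\,L\delta(Q).
\end{equation}
Here $Q'$ runs over the lifted main faces within distance $D$ of $\Phi(Q)$, and the second sum runs over the lifted unshared tubes that meet $\Phi(Q)$.

Move a point of $Q$ to $0$. By Lemma~\ref{rays}, take boundedly many rays from $0$ whose ends form an $\eta$-dense set $\Xi\subset\T$. Any two of them form a polygonal crosscut $\alpha$ of length $\lesssim\delta(Q)$. For small $\eta$, Lemma~\ref{coarse}(a) shows that each $Q'$ is within distance $D+C$ of the geodesic in the class of some $h\alpha$. If a lifted tube of $B$ meets $\Phi(Q)$, then the corresponding axis of $h^{-1}B$ passes within distance $C$ of $Q$. For small $\eta$ it separates two points of $\Xi$, so the tube is crossed by some $h\alpha$. We fix $\eta$, which does not depend on $D$, and take $N$ large enough to include these crosscuts. Then~\eqref{GH2} and~\eqref{adm1} imply~\eqref{mainface}.

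By Lemma~\ref{position}(b), each face $Q'$ contributes $\lesssim\delta(Q')$ to the load of $Q$. Consider a lifted tube of $B$ that meets $\Phi(Q)$. The coordinate of $h^{-1}B$ varies by at most $C$ on $Q$. By Lemma~\ref{coarse}(c), $\Phi(Q)$ meets boundedly many periods of the two boundary lines. So $\Phi(\partial Q)$ crosses these lines boundedly many times. The same holds for the lifts of the guide, since their preimages are geodesic segments spaced one period apart.

Each layer has boundedly many edges and vertices, and the sizes of the layers have sum $\lesssim R_B$. By Step 1, the lifted tube contributes $\lesssim W_B$ to the load. The shared tubes of $Y$ do not meet $\Phi(Q)$. Hence the load of $Q$ is $\lesssim L\delta(Q)$.

The symmetric argument applies to the main faces of $Y$. It leaves out the contribution of the shared tubes of $X$, which is treated in Step 4.

\textit{Step 3. Faces in unshared tubes.} For an unshared $A\subset X$ put
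\[
\Lambda=\sum_{Q'}\delta(Q')+\sum_{B\text{ unshared}}i(hA,B)W_B.
\]
Here $Q'$ runs over the lifted main faces within distance $D$ of the axis of $hA$, counted modulo $g'$. The constant $D$ is chosen so that this neighborhood contains the image of the lifted tube. We have
\begin{equation}\label{Lambda}
\Lambda\lesssim\norm{hA}\qquad\text{and}\qquad\Lambda\lesssim Lr_A.
\end{equation}
The first bound is~\eqref{GH2}. For the second, note that the image of the inner boundary line is a $g'$-invariant curve near the axis. So it passes near every point of the axis, and it meets every tube that the axis crosses. Now apply~\eqref{mainface} to the boundedly many main faces along the inner boundary, which have size $\approx r_A$.

We claim that the boundary curves and the guide have load $\lesssim\Lambda$. By Lemma~\ref{coarse}(c), the image of one period of a boundary line stays near boundedly many periods of the axis. The axis spends less than one period in the $C_0$-neighborhood of any lifted tube, because that neighborhood is disjoint from its translate by $g'$. So, by (T3), the image meets $\lesssim i(hA,B)$ lifted tubes of $B$. As in Step 2, each of them contributes $\lesssim W_B$ and each main face contributes $\lesssim\delta(Q')$. The image of the guide crosses boundedly many edges, all of which belong to main faces near the axis. This proves the claim.

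The vertices of the grid of $Y$ that lie in the image of the tube also contribute $\lesssim\Lambda$. Indeed, each belongs either to a main face near the geodesic $hA$ or to a tube with $i(hA,B)\ge1$.

By Step 1, every face in the tube of $A$ has load $\lesssim\Lambda\lesssim Lr_A$, except in the layer of size $\approx s_A$. There the load is $\lesssim(n_A+1)\Lambda\lesssim Ls_A$. This follows from~\eqref{Lambda} and~\eqref{adm2} when $A\in\TT$, and from~\eqref{Lambda} and $n_A<n_0$ otherwise. The unshared tubes of $Y$ are treated symmetrically.

\textit{Step 4. Shared tubes.} Let $A$ and $B=hA$ be shared geodesics, and recall the notation~\eqref{t01}. Number the layers of $A$ by $j_0\le j\le j_1$ and the layers of $B$ by $k_0\le k\le k_1$, so that their sizes are $\approx2^j$ and $\approx\mu2^k$. At each end of the tube, the image of a main face of $X$ meets a main face of $Y$ at the corresponding end. By~\eqref{mainface} and its symmetric version,
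\begin{equation}\label{band}
2^{\abs{j-k}}\lesssim\sqrt K
\end{equation}
for $(j,k)=(j_0,k_0)$ and for $(j,k)=(j_1,k_1)$.

Join these two points by a monotone lattice path as follows. If the rectangle $[j_0,j_1]\times[k_0,k_1]$ meets the diagonal, go straight to the diagonal, follow it by a staircase as far as possible, and go straight to $(j_1,k_1)$. Mark the diagonal points. Otherwise, go along two sides of the rectangle through the corner nearest to the diagonal, and mark this corner. In both cases~\eqref{band} holds along the whole path, and each row and column has at most one marked point. Moreover,
\begin{equation}\label{capacity}
\sum_{\text{marked}}\sqrt K\,2^{-\abs{j-k}}\gtrsim1+\sqrt K\log(1+t_1/t_0)\gtrsim n_A+1,
\end{equation}
where the last step uses~\eqref{adm3} if $n_A\ge n_0$.

Leave the grid in the tube of $B$ unchanged. Draw the circles that separate the layers of $A$ so that their images are circles $\abs{\zeta}=\text{const}$ in the tube of $B$. Place them so that layer $j$ meets layer $k$ exactly when $(j,k)$ is on the path. Draw the radial edges so that their images are radial in $Y$. In the two end layers, let them follow a single perpendicular as far as the boundary of the tube of $A$, and then run along this boundary to their endpoints.

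By Lemma~\ref{coarse}(c), the correct isotopy class is restored by adding at most $n_A+C$ turns. By~\eqref{capacity}, we can distribute them so that $\lesssim\sqrt K\,2^{-\abs{j-k}}$ turns take place in the overlap of layers $j$ and $k$ for each marked $(j,k)$.

An overlap with $m$ turns contains $\lesssim m+1$ vertices of the overlay. By~\eqref{band}, the overlaps contribute $\lesssim\mu\sqrt K\,2^j=L2^j$ to the load of layer $j$. They contribute $\lesssim\sqrt K\,2^k=\mu2^k/\ell$ to the load of layer $k$.

It remains to consider the two annuli between the tube of $B$ and the image of the boundary of the tube of $A$. Each meets boundedly many main faces. Each contains boundedly many vertices of the overlay, by Lemmas~\ref{position}(b) and~\ref{coarse}(c). By~\eqref{band} at the endpoints of the path, their contributions to both kinds of load are within the required bounds. A main face meets boundedly many of these annuli.

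For a cusp, use a path that goes straight to the diagonal and then follows it forever. No turns are needed. This completes the verification of the hypothesis of Proposition~\ref{crossing}.
\end{proof}

\section{Conclusion}\label{concludesec}

\begin{proof}[Proof of Theorem~\ref{mainthm}(b)]
Define $F$ by Theorem~\ref{domainthm} in each component of $\C\setminus E$, and put $F=h$ on $E$. This is a bijection of $\C$. Let $\gamma$ be a ray of finite length in a component $X$, landing at $a$. Then $F\gamma$ has finite length, so it is a ray in $Y$. Its lift has the same end as the lift of $h\gamma$. By Lindel\"of's theorem, it lands at $h(a)$.

It follows that $\abs{F(x)-F(y)}\le CL\abs{x-y}$ whenever the open segment $(x,y)$ misses $E$. In general, cut the segment at its first and last points in $E$ and use the Lipschitz bound for $h$ between these two points. Thus $F$ is $CL$-Lipschitz. Likewise, $F^{-1}$ is $C/\ell$-Lipschitz. By construction, $F$ is homotopic to $h$.
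\end{proof}

\begin{proof}[Proof of Corollaries~\ref{lengthcor} and~\ref{jordancor}]
By (T2), the ratio $R_A/r_A$ tends to infinity as the hyperbolic length of $A$ tends to $0$. So if $\epsilon_0$ is small in terms of $M$, a short geodesic encloses an $M$-cluster. In Corollary~\ref{lengthcor} there are then no short geodesics, and~\eqref{lengths} implies admissibility.

In Corollary~\ref{jordancor}, extend the boundary map to a homeomorphism $h$ of $\C$ by the Schoenflies theorem. After a reflection, $h$ is sense-preserving. There are no closed geodesics in $X$ or $Y$, and $\abs{\alpha}$ is the internal distance between the endpoints of $\alpha$. So $h$ is admissible in $X$, and Theorem~\ref{domainthm} applies. The preceding proof gives $\abs{F(x)-h(a)}\le CL\abs{x-a}$ when $a$ is a point of $\partial X$ nearest to $x$. Hence $F$ has the required boundary values.
\end{proof}

The first example shows that the lengths alone may predict the wrong power of distortion.

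\begin{example}
Let $X=\{1<\abs{z}<2\}$ and $Y=\{1<\abs{z}<n\}$, where $n$ is a large integer, and let $E=\C\setminus X$. Let $h(z)=z$ for $\abs{z}\le1$ and $h(z)=nz/2$ for $\abs{z}\ge2$, with $n$ full twists in between. Twisting near the inner boundary of $Y$ gives a $Cn$-Lipschitz homeomorphism in this class. Twisting near the outer boundary gives one with a $C$-Lipschitz inverse. So~\eqref{lengths} holds with $L/\ell\approx n$.

However, the core geodesic $B$ of $Y$ is short and unshared, with $n_B=n$. Inequality~\eqref{adm2} requires $s_B\gtrsim\ell n$. Inequality~\eqref{adm1} for a radial segment requires $L\ge ns_B$. Every $(L,\ell)$-bi-Lipschitz map in the class therefore has $L/\ell\gtrsim n^2$.
\end{example}

With shared geodesics, the lengths give no control at all.

\begin{example}
Let $X=Y=\{1/n<\abs{z}<1\}$, and let $h$ be the identity outside of $X$, with $n$ full twists inside. Making these turns along the inner circle adds at most $2\pi$ to the length of a crosscut that joins the two circles. So~\eqref{lengths} holds with universal constants. Yet~\eqref{adm3} forces $L/\ell\gtrsim(n/\log n)^2$.
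\end{example}

Theorem~\ref{mainthm} evaluates each homotopy class but does not select the best one. The selection is a separate problem when $E$ is disconnected. For $E=\Z^2$, a class with polynomially bounded distortion is provided by~\cite{DK}.

\begin{question}
Given a finite set $E$ and an injective map $f\colon E\to\C$, can one efficiently find a homotopy class of extensions whose distortion is within a universal factor of the least possible?
\end{question}

\end{document}
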